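\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introA}{Theorem${}^\dagger$ \ref{T:main}}
\newtheorem*{introB}{Theorem${}^\dagger$ \ref{T:sign}}
\newtheorem*{introC}{Theorem${}^\dagger$ \ref{T:ample}}
\newtheorem*{introD}{Theorem${}^\dagger$ \ref{T:curve}}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\olB{\overline{B}}
\def\bC{\mathbb{C}}\def\bR{\mathbb{R}}\def\bQ{\mathbb{Q}}\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}\def\bE{\mathbb{E}}\def\bH{\mathbb{H}}
\def\sD{\mathscr{D}}\def\sM{\mathscr{M}}\def\sK{\mathscr{K}}\def\sQ{\mathscr{Q}}
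\def\fg{\mathfrak{g}}\def\fc{\mathfrak{c}}\def\fu{\mathfrak{u}}
\def\bi{\mathbf{i}}\def\s{\sigma}\def\bs{\backslash}\def\td{\mathrm{d}}
\def\Zw{Z^{\mathrm{w}}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\tIm}{Im}

\begin{document}
\title{Normal bundles of closed strata at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a polarized variation of Hodge structure on the complement of a simple normal crossing divisor $Z$. Green, Griffiths and Robles identified a combination of the normal bundles of the components $Z_i$ with a theta bundle, along the fibres of the period map of a boundary stratum. We extend their formula to the whole closed stratum, where both the graded Hodge structure and the weight filtration vary. The new coefficients are read off from a determinant, and they are nonnegative. Consequently the conormal bundle of a component with infinite monodromy is pseudo-effective. For every curve $C\subset Z$, the combination $-\sum_{Z_i\supset C}(Z_i\cdot C)N_i$ of monodromy logarithms lies in the closed cone of polarizations, and its weight filtration bounds the monodromy of the extension data along $C$. We also give a necessary and sufficient condition for ampleness, and examples showing that the results are sharp.
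\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setup}

Let $Z=\bigcup Z_i$ be a simple normal crossing divisor in a smooth projective variety $\olB$. Throughout, $B=\olB-Z$ carries an effective, polarized, integral variation of Hodge structure of weight $n$ whose local monodromy is unipotent. We write $(V,Q)$ for a fibre, $G$ for its isometry group, $\fg$ for the Lie algebra, $\Gamma$ for the monodromy group, and $\sD\subset\check\sD$ for the period domain and its compact dual. Line bundles are written additively and have rational coefficients.

\subsection{Nilpotent orbits along the strata}

Let $Z_I=\bigcap_{i\in I}Z_i$, and let $Z_I^*\subset Z_I$ consist of the points lying on no other component. A disconnected stratum is always treated one component at a time. The positive combinations of the monodromy logarithms $N_i$, $i\in I$, form a cone $\s_I$ with weight filtration $W=W^I$. We assume $\s_I\neq0$. Green, Griffiths and Robles \cite{GGR} study three maps
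\[
 \Psi_I:Z_I^*\to(\Gamma_I\exp(\bC\s_I))\bs\sM_I,\qquad
 \Theta_I:Z_I^*\to\Gamma_I\bs\sM_I^1,\qquad
 \Phi_I:Z_I^*\to\Gamma_I\bs\sD_I .
\]
The first records the nilpotent orbit. The second records the mixed Hodge structures on the $W_k/W_{k-2}$, that is, the extension data of level one. The third records the Hodge structures on $\Gr^W$. The last two extend to the Zariski open set $\Zw_I\subset Z_I$ where the weight filtration is still $W$.

An $\mathfrak{sl}_2$--triple $\{M,Y,N\}$, with $N\in\s_I$ rational, determines a theta bundle $\Lambda_M$ over $\Gamma_I\bs\sM_I^1$. If $A\subset\Zw_I$ is a connected component of a fibre of $\Phi_I$, then by \cite[Theorem 5.1]{GGR}
\begin{equation}\label{E:GGR}
 \Theta_I^*\Lambda_M|_A\ =\ -\sum_j\tr(MN_j)\,[Z_j]|_A .
\end{equation}
Here the invariant form $\sQ$ of \cite{GGR} is normalized as $\sQ(\xi,\eta)=-\tr(\xi\eta)$.

\subsection{Goal and motivation}

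Formula \eqref{E:GGR} sees only the subvarieties contracted by $\Phi_I$. It is empty when $\Phi_I$ has finite fibres, and it does not reach the points of $Z_I$ where the weight filtration changes. Our goal is to remove both restrictions, and to find out what positivity survives.

\subsection{The formula on a closed stratum}

For a nilpotent operator $X$ with Jordan blocks of sizes $m_a$, set
\[
 d(X)\ =\ \sum_a\frac{m_a^3-m_a}{6}\ =\ \sum_{k>0}k^2\dim\Gr^{W(X)}_{n+k}.
\]
The \emph{Lefschetz determinant}
\begin{equation}\label{E:P}
 P_I(X)\ =\ \prod_{k>0}\det\big(X^k:\Gr^{W}_{n+k}\to\Gr^{W}_{n-k}\big)^k,\qquad X\in W_{-2}\fg,
\end{equation}
is homogeneous of degree $d=d(N)$. Suppose that $Z_j$ meets $Z_I$. We will see that there are a constant $c\ne0$ and a rational number $\mu_N(N_j)$ with
\[
 P_{I\cup\{j\}}(sN+N_j)\ =\ c\,\big(s^d+\mu_N(N_j)\,s^{d-1}+\cdots\big).
\]
If $W^{I\cup\{j\}}=W^I$, then $\mu_N(N_j)=\tr(MN_j)$. So the following theorem contains \eqref{E:GGR}. A dagger marks an abridged statement, whose full version appears in the body.

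\begin{introA}
The hermitian line bundle $\Theta_I^*\Lambda_M$ has a canonical extension to the closed stratum $Z_I$. The extension is pseudo-effective, and
\[
 \overline{\Theta_I^*\Lambda_M}\ =\ -\sum_j\mu_N(N_j)\,[Z_j]|_{Z_I}.
\]
A corresponding formula holds on every smooth projective variety that maps to $Z_I$ and meets $Z_I^*$.
\end{introA}

\begin{introB}
We have $\mu_N(N_j)\ge0$, with equality if and only if $d(N+N_j)=d(N)+d(N_j)$.
\end{introB}

In particular, \emph{the conormal bundle of every component $Z_i$ with $N_i\ne0$ is pseudo-effective}. No Torelli hypothesis is needed.

\subsection{Positivity and extension data}

By \cite[Corollary 5.4]{GGR}, the bundle \eqref{E:GGR} is ample on the fibre $A$ when $\Theta_I|_A$ is an immersion. We replace this by an exact criterion that is not confined to fibres. The level one extension data amounts to a real grading of $W$ modulo $W_{-2}\fg$. Call a curve \emph{flat} if this grading is locally constant along it.

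\begin{introC}
Let $A\subset\Zw_I$ be any projective subvariety. Then $-\sum_j\tr(MN_j)[Z_j]|_A$ is nef. It is ample if and only if $A$ contains no flat curve.
\end{introC}

The \emph{cone of polarizations} $\sK_I$ is the connected component of $\{P_I\ne0\}$ in the span $\bR\s_I$ that contains $\s_I$. The next result applies to every irreducible curve in $Z$.

\begin{introD}
Let $C\subset Z_I$ be an irreducible curve that meets $Z_I^*$. Then
\[
 N_C\ =\ -\sum_{i\in I}(Z_i\cdot C)\,N_i\ \in\ \overline{\sK_I}.
\]
Modulo $\exp(\bC\s_I)$, the unipotent radical of the monodromy along $C$ acts trivially on $\Gr^{W(N_C)}V$.
\end{introD}

Thus the normal bundles, which are computed from extension data of level one, control the extension data of every level. The full statement implies the rigidity of $\Psi_I$ along $\Theta_I$--fibres proved in \cite[Corollary 6.11]{GGR} (Remark \ref{R:rigid}).

One might hope for more: that $\overline{\Theta_I^*\Lambda_M}$ is nef on all of $Z_I$, or that it commutes with pullback. Both statements are false, and the cone $\overline{\sK_I}$ cannot in general be made smaller (\S\ref{S:examples}).

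\begin{remark}[Related work of Liu and Shen]
The determinant \eqref{E:P} is a main tool in the recent proof by Liu and Shen \cite{LS} that period maps have projective completions by nilpotent orbits. The identity of Lemma \ref{L:lambda}, the concavity of $\log P_I$ on $\s_I$, and the factorization of the leading term at a face appear there. They also refine \eqref{E:GGR} to an intersection formula \cite[(0.7)]{LS} that accounts for changes of cone. That formula again concerns subvarieties of a fibre of the graded period map. To leave the fibres we need the \emph{subleading} term of the determinant at a face, and its sign.
\end{remark}

\begin{remark}[Related work on biextensions]
Bakker, Brunebarbe and Tsimerman \cite{BBT} construct theta bundles from biextensions. Canonical extensions of biextension bundles are due to Lear, Pearlstein, and Brosnan and Pearlstein \cite{Lear,Pe,BP}. Their semipositivity is due to Hain, and to Pearlstein and Peters \cite{Hain,PP}. Proposition \ref{P:curv} and the existence of the extension in Theorem \ref{T:main} are the analogous statements for $\Lambda_M$. We prove them directly, in a way that also identifies the coefficients. Heights are obtained from limiting mixed Hodge structures of nodal curves in \cite{BJS}. For the rank one boundary of $\mathcal{A}_g$, the relation between normal bundle and theta bundle goes back to Mumford \cite{Mu}.
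\end{remark}

\begin{remark}[Related work of Gao and Zhang]
The grading that defines flat curves is a Betti map. The use of the Ax--Schanuel theorem in \S\ref{S:ample} follows the study of degenerate Betti maps in \cite{Gao,GZ}.
\end{remark}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Review of asymptotic Hodge theory}

\subsection{Limiting mixed Hodge structures}\label{S:facts}

Weight filtrations are centered at $n$ on $V$, and at $0$ on $\fg$. A nilpotent $N\in\fg_\bR$ \emph{polarizes} $F\in\check\sD$ if $(W(N),F)$ is a mixed Hodge structure polarized by $N$. Let $\sM_I$ be the set of filtrations polarized by every element of $\s_I$. Let $C_I\subset G$ be the centralizer of $\s_I$, with Lie algebra $\fc_I$. Set
\[
 \fc_I^{-a}=\fc_I\cap W_{-a}\fg,\qquad C_I^{-a}=\exp\fc_I^{-a}\quad(a\ge1),\qquad \Gamma_I=\Gamma\cap C_I.
\]
Then $\sM_I^1=C_{I,\bC}^{-2}\bs\sM_I$ and $\sD_I=C_{I,\bC}^{-1}\bs\sM_I$. We use the following standard facts \cite{Sch,CK82,CKS,KP}; see also \cite[\S2]{GGR}.

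\begin{enumerate}[label=(\alph*),leftmargin=25pt,itemsep=3pt]
\item\label{i:orbit} Let $N_1,\dots,N_k\in\fg_\bR$ be commuting nilpotent operators with $N_jF^p\subset F^{p-1}$. Then $\exp(\bi\sum y_jN_j)F\in\sD$ for all $y_j\gg0$ if and only if the positive combinations of the $N_j$ share one weight filtration and polarize $F$. In this case $(N_1,\dots,N_k;F)$ is a \emph{nilpotent orbit}.
\item\label{i:sl2} Let $N$ polarize $F$, with Deligne splittings $V^{p,q}$ and $\fg^{p,q}$. Then $N\in\fg^{-1,-1}$. The operator $Y=Y_F$ acting on $V^{p,q}$ by $p+q-n$ lies in $\fg^{0,0}$, and $\tr Y^2=2d(N)$. There is a unique $M\in\fg^{1,1}$ with $[M,N]=Y$. The map $\ad N:\fg^{p,-p}\to\fg^{p-1,-p-1}$ is onto.
\item\label{i:split} If moreover $(W(N),F)$ is $\bR$--split, then $e^{\bi yN}F\in\sD$ for all $y>0$.
\item\label{i:MI} The set $\sM_I$ is a complex manifold preserved by $C_{I,\bR}\cdot C_{I,\bC}^{-1}$. Near each point $F$ it coincides with the orbit $C_{I,\bC}\cdot F$. The subalgebra $\fc_I\subset W_0\fg$ inherits the Deligne splitting.
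\item\label{i:delta} Each $F\in\sM_I$ equals $e^{\bi\delta}F_0$, with $F_0\in\sM_I$ split over $\bR$ and $\delta\in\fc_{I,\bR}^{-2}$. Here $e^{\bi\delta}$ carries the Deligne splitting of $F_0$ to that of $F$.
\end{enumerate}

\subsection{Local lifts}

Write $\ell(t)=\log t/2\pi\bi$. Let $J\supset I$, and take coordinates $(t,w)$ at a point of $Z_J^*$ with $Z_j=\{t_j=0\}$. By the nilpotent orbit theorem, the period map lifts to $\exp(\sum_{j\in J}\ell(t_j)N_j)\,\psi(t,w)$ with $\psi$ holomorphic. The limit filtration along $Z_I^*$ is the horizontal map
\[
 F_I\ =\ \exp\Big(\sum_{j\in J-I}\ell(t_j)N_j\Big)\,\psi|_{Z_I}\ \in\ \sM_I .
\]
Up to $\Gamma_I$, it depends only on the normal vectors $\partial/\partial t_i$, $i\in I$. For units $u_i$,
\begin{equation}\label{E:change}
 t_i\mapsto u_it_i\quad\hbox{replaces $F_I$ by}\quad\exp\Big(-\sum_{i\in I}\ell(u_i)N_i\Big)F_I .
\end{equation}
Suppose that $f$ is a holomorphic map into $Z_I$, that $u$ is a coordinate on its source, and that $t_j\circ f=u^{m_j}\cdot(\hbox{unit})$ with $m_j>0$ for $j\in J-I$. Then
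\begin{equation}\label{E:local}
 F_I\circ f\ =\ \exp(\ell(u)N')\,\chi,\qquad N'=\textstyle\sum m_jN_j,
\end{equation}
where $\chi$ is holomorphic and maps $\{u=0\}$ into $\sM_J$.

We also need the converse of the nilpotent orbit theorem.

\begin{theorem}[{\cite[Theorem 2.8]{CK89}}]\label{T:CK}
Let $\chi:\Delta^k\to\check\sD$ be holomorphic, and let $(N_1,\dots,N_k;\chi(0))$ be a nilpotent orbit. If $\exp(\sum\ell(t_j)N_j)\chi(t)$ is horizontal, then it lies in $\sD$ when all the $|t_j|$ are small and nonzero.
\end{theorem}

\subsection{The Griffiths line}

A \emph{Griffiths vector} of $F\in\check\sD$ is a generator $\omega$ of the line
\[
 \textstyle\bigotimes_{p=1}^n\det F^p\ \subset\ \bigotimes_{p=1}^n\bigwedge^{\dim F^p}V_\bC .
\]
On the right-hand space, a constant multiple $H(\omega,\omega')$ of $Q(\omega,\overline{\omega'})$ is a $G_\bR$--invariant hermitian form such that $H(\omega)=H(\omega,\omega)$ is the squared Hodge norm whenever $F\in\sD$. For $g\in G_\bC$ we have $H(g\omega)=H(\bar g^{-1}g\,\omega,\omega)$.

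Let $F(z)$ be a horizontal curve in $\sD$, with a holomorphic Griffiths vector $\omega(z)$. Let $\theta\in\operatorname{End}(\Gr_FV_\bC)$ be its Higgs field, and $|\theta|^2=\tr\theta\theta^*$ the Hodge norm. The curvature formulas of \cite{Gr,GS} read
\begin{equation}\label{E:curv}
 -\partial_z\partial_{\bar z}\log H(\omega)\ =\ |\theta|^2,\qquad
 \partial_z\partial_{\bar z}\log|\theta|^2\ \ge\ \frac{|[\theta^*,\theta]|^2}{|\theta|^2}.
\end{equation}

\section{Lefschetz determinants and the coefficients $\mu_N$}

\subsection{The logarithmic differential}

Compute \eqref{E:P} in rational bases, and fix the sign so that $P_I>0$ on $\s_I$. Let $d=d_I$ be its degree. An element $X\in\bR\s_I$ has weight filtration $W$ exactly when $P_I(X)\ne0$. The Hodge--Riemann forms therefore stay nondegenerate on the connected set $\sK_I$. So every $N\in\sK_I$ polarizes every $F\in\sM_I$.

For $N\in\sK_I$, let $\lambda_N:W_{-2}\fg\to\bC$ be the differential of $\log P_I$ at $N$. It is real and $\Ad(C_I)$--invariant. It is rational when $N$ is, and $\lambda_N(N)=d$.

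\begin{lemma}[{cf.~\cite[(0.6)]{LS}}]\label{L:lambda}
Let $F\in\sM_I$, with triple $\{M,Y,N\}$. Then $\lambda_N(X)=\tr(MX)$. In particular, $\lambda_N(X)$ depends only on the component $X^{-1,-1}$.
\end{lemma}

\begin{proof}
If $\eta\in\fg$ commutes with $Y$, then \eqref{E:P} gives $P_I(\Ad_{\exp\eta}X)=e^{-\tr(Y\eta)}P_I(X)$. Hence
\[
 \lambda_N([\eta,N])\ =\ -\tr(Y\eta)\ =\ \tr(M[\eta,N]).
\]
The $[\eta,N]$ fill out the $(-2)$--eigenspace of $\ad Y$, and both forms vanish on $W_{-3}\fg$.
\end{proof}

\subsection{Heights}

\begin{proposition}\label{P:height}
Let $\omega$ be a Griffiths vector of $F\in\sM_I$.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=25pt]
\item The polynomial $X\mapsto H(e^{\bi X}\omega)$ on $\bR\s_I$ has degree $d$. Its homogeneous part of degree $d$ is $cP_I$ with $c>0$. If $F$ is $\bR$--split, there are no other terms.
\item For $N\in\sK_I$, define $h_N(F)$ by
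\begin{equation}\label{E:h}
 H(e^{\bi sN}\omega)\ =\ cP_I(N)\,\big(s^d+h_N(F)\,s^{d-1}+\cdots\big).
\end{equation}
Then $h_N$ is real analytic and $C_{I,\bR}$--invariant, and
\begin{equation}\label{E:hX}
 h_N(e^XF)\ =\ h_N(F)+\tIm\lambda_N(X)\qquad\hbox{for all }X\in\fc_{I,\bC}^{-2}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_0\in\sM_I$ be $\bR$--split, with Griffiths vector $\omega_0$. Put $\varphi(\xi)=H(e^{\bi\xi}\omega_0)$ for $\xi\in\fg_\bR$. By \S\ref{S:facts}\ref{i:split}, $\varphi>0$ on $\sK_I$. A real $\eta\in\fg^{0,0}$ multiplies $\omega_0$ by $\sum p\tr(\eta|V^{p,q})$. Twice the real part of this number is $\sum(p+q)\tr(\eta|V^{p,q})=\tr(Y\eta)$. Hence
\begin{equation}\label{E:scale}
 \varphi(\Ad_{\exp\eta}\xi)\ =\ e^{-\tr(Y\eta)}\varphi(\xi).
\end{equation}
As in Lemma \ref{L:lambda}, the differential of $\log\varphi$ at $N\in\sK_I$ agrees with $\lambda_N$ on $\fg^{-1,-1}$. So $\varphi=cP_I$ on $\sK_I$, and therefore on $\bR\s_I$.

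Next let $\eta$ act on $V^{p,q}$ by $\bi(p-q)$. It is real, it commutes with $N$, and $\tr(Y\eta)=0$. By \eqref{E:scale}, the differential of $\varphi$ at $N$ kills $\fg^{p,q}$ for $p\ne q$. So the differential of $\log\varphi$ equals $\lambda_N$ on the whole $(-2)$--eigenspace of $\ad Y$.

Now let $X\in\fc_{I,\bC}^{-2}$. Conjugation inverts $e^{-\bar X}e^X$. So $e^{-\bar X}e^X=e^{2\bi\xi}$, where $\xi\in\fc_{I,\bR}^{-2}$ and $\xi\equiv\tIm X$ modulo $W_{-4}\fg$. Let $\xi_{-2}$ be the component of $\xi$ of weight $-2$. Applying \eqref{E:scale} with $\eta=\frac12(\log s)Y$, we obtain
\begin{align*}
 H(e^{\bi sN}e^X\omega_0)\ =\ \varphi(sN+\xi)
 &\ =\ s^d\varphi\big(N+s^{-1}\xi_{-2}+O(s^{-3/2})\big)\\
 &\ =\ cP_I(N)\,s^d\big(1+s^{-1}\tIm\lambda_N(X)+O(s^{-3/2})\big).
\end{align*}
By \S\ref{S:facts}\ref{i:delta}, every point of $\sM_I$ has the form $e^XF_0$. This proves (i), and shows that $h_N(e^XF_0)=\tIm\lambda_N(X)$. Since $\lambda_N$ kills $[\fc_I^{-2},\fc_I^{-2}]$, formula \eqref{E:hX} follows. Analyticity and invariance are clear from \eqref{E:h}.
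\end{proof}

\subsection{The cone of polarizations}

\begin{lemma}\label{L:cone}
The Hessian of $\log P_I$ is negative definite on $\sK_I$, and $\sK_I$ is convex. An element $X\in\bR\s_I$ lies in $\overline{\sK_I}$ if and only if $\lambda_N(X)\ge0$ for all $N\in\sK_I$. For $0\ne X\in\overline{\sK_I}$ all these inequalities are strict.
\end{lemma}

\begin{proof}
Let $F_0$ be $\bR$--split and $0\ne X\in\bR\s_I$. Along the horizontal curve $e^{\bi N+zX}F_0$ we have $H(\omega)=cP_I(N+(\tIm z)X)$, and the Higgs field is nonzero. So \eqref{E:curv} gives the first claim.

Consider the pairs of points of $\sK_I$ that are joined by a segment in $\sK_I$. They form a nonempty open subset of $\sK_I\times\sK_I$. On such a segment $P_I$ is at least the smaller of its two end values, so this subset is also closed. Thus $\sK_I$ is convex.

Let $0\ne X\in\overline{\sK_I}$. The function $\log P_I(N+tX)$ is strictly concave on $[0,\infty)$. It is the logarithm of a polynomial, so it does not tend to $-\infty$. Its derivative is therefore positive. Conversely, suppose that all $\lambda_N(X)\ge0$. Then $P_I(N+tX)$ is nondecreasing for as long as the ray stays in $\sK_I$. Since $P_I$ vanishes on the boundary, the ray never leaves $\sK_I$. So $X\in\overline{\sK_I}$.
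\end{proof}

\subsection{The coefficients}

Let $N\in\sK_I$. Let $N'=\sum_{j\in J}y_jN_j$, where $J\supset I$, $Z_J\neq\emptyset$ and $y_j\ge0$. After discarding indices, we assume that $y_j>0$ for all $j\in J-I$. Fix an $\bR$--split $F_J\in\sM_J$.

\begin{lemma}\label{L:face}
We have $sN+N'\in\sK_J$ for all $s>0$. The polynomial $P_J(sN+N')$ has degree $d(N)$ in $s$, and it vanishes to order exactly $d(N+N')-d(N')$ at $s=0$.
\end{lemma}

\begin{proof}
Since $\s_I+N'\subset\s_J$, facts \ref{i:orbit} and \ref{i:split} of \S\ref{S:facts} give $e^{\bi N'}F_J\in\sM_I$. Apply Proposition \ref{P:height}(i) both to $F_J\in\sM_J$ and to $e^{\bi N'}F_J\in\sM_I$. We find that $P_J(X+N')$, as a polynomial in $X\in\bR\s_I$, has top homogeneous part $cP_I(X)$ with $c>0$. This gives the degree in $s$.

Join $\s_I$ to $N$ by a path $X_t$ in $\sK_I$. For large $s$, the function $P_J(sX_t+N')$ has no zero on the path. So $sN+N'\in\sK_J$ for large $s$. As $\sK_J$ is convex and $N'\in\overline{\sK_J}$, the same holds for all $s>0$.

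Let $I'=\{j:y_j>0\}$. We have just shown that $N+\s_{I'}\subset\sK_J$, so $e^{\bi N}F_J\in\sM_{I'}$. As above, $P_J(N+tN')$ has degree $d(N')$ in $t$. The last claim follows because $P_J$ is homogeneous of degree $d(N+N')$.
\end{proof}

\begin{definition}\label{D:mu}
Define $\mu_N(N')$ by $P_J(sN+N')=c\,(s^d+\mu_N(N')s^{d-1}+\cdots)$, where $d=d(N)$ and $c>0$.
\end{definition}

This number depends only on the conjugacy class of the pair $(N,N')$, and it is rational when $N$ and $N'$ are. If $W^J=W^I$, then $P_J=P_I$ and
\begin{equation}\label{E:same}
 \mu_N(N')\ =\ \lambda_N(N')\ =\ \tr(MN').
\end{equation}

\begin{theorem}\label{T:sign}
We have $\mu_N(N')\ge0$. Equality holds if and only if $d(N+N')=d(N)+d(N')$.
\end{theorem}

The proof applies the Schwarz lemma, with the best constant for the Jordan type of $N$, to the half-plane $e^{zN+\bi N'}F_J$.

\subsection{Proof of Theorem \ref{T:sign}. Step 1: the inequality}

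Write $y=\tIm z$, $p(y)=P_J(yN+N')$ and $\mu=\mu_N(N')$. By Lemma \ref{L:face} and \S\ref{S:facts}\ref{i:split}, the horizontal curve $e^{zN+\bi N'}F_J$ lies in $\sD$ for all $y>0$. Let $\theta$ be its Higgs field. Proposition \ref{P:height}(i) and \eqref{E:curv} give
\begin{equation}\label{E:rho}
 \rho\ :=\ |\theta|^2\ =\ -\tfrac14(\log p)''\ =\ \frac{d}{4y^2}-\frac{\mu}{2y^3}+O(y^{-4}).
\end{equation}

The operator $N$ commutes with $e^{zN+\bi N'}$ and has type $(-1,-1)$ for $F_J$. So $\theta$ has the Jordan type of $N$ at every $z$. Split the weight filtration of $\theta$ orthogonally, and let $Y_\theta$ be the resulting self-adjoint grading, centered at $0$. Then $|Y_\theta|^2=2d$. The eigenvectors of $\ad Y_\theta$ give an orthogonal decomposition $\theta=\sum_{k\ge2}\theta_{-k}$. Hence
\[
 \sqrt{2d}\;|[\theta^*,\theta]|\ \ge\ \tr(Y_\theta[\theta^*,\theta])\ =\ \tr(\theta^*[\theta,Y_\theta])\ =\ \sum_{k\ge2}k\,|\theta_{-k}|^2\ \ge\ 2\rho .
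\]
By \eqref{E:curv},
\begin{equation}\label{E:ahlfors}
 \partial_z\partial_{\bar z}\log\rho\ \ge\ 2\rho/d .
\end{equation}
The complete metric $d\,|\td z|^2/4y^2$ satisfies \eqref{E:ahlfors} with equality. So the Ahlfors--Schwarz lemma gives $\rho\le d/4y^2$. Comparison with \eqref{E:rho} yields $\mu\ge0$.

\subsection{Proof of Theorem \ref{T:sign}. Step 2: the case of equality}

The function $v=-\log(4y^2\rho/d)$ is nonnegative, and it is analytic in $1/y$ near $y=\infty$. By \eqref{E:ahlfors},
\[
 v''\ \le\ 2y^{-2}(1-e^{-v})\ \le\ 2y^{-2}v .
\]
Suppose that $\mu=0$. If $v\not\equiv0$, then \eqref{E:rho} gives $v=ay^{-k}+\cdots$ with $a>0$ and $k\ge2$. The displayed inequality then forces $k(k+1)\le2$, which is false. So $v\equiv0$, and $\log p-d\log y$ is linear. This function is bounded at infinity, so $p=cy^d$. Conversely, $p=cy^d$ implies $\mu=0$. By Lemma \ref{L:face}, $p$ is a monomial exactly when $d(N+N')-d(N')=d(N)$. \qed

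\section{Theta bundles and their curvature}

From now on $N\in\sK_I$ is rational.

\subsection{The bundle $\Lambda_M$}

Choose an integer $a>0$ with $a\lambda_N(\log\gamma)\in\bZ$ for all $\gamma\in\Gamma_I\cap C_I^{-2}$. This is possible because these logarithms have bounded denominators. Consider holomorphic functions $\vartheta$, defined on preimages in $\sM_I$ of open subsets of $\sM_I^1$, that satisfy
\begin{equation}\label{E:theta}
 \vartheta(e^XF)\ =\ e^{2\pi\bi a\lambda_N(X)}\,\vartheta(F)\qquad\hbox{for all }X\in\fc_{I,\bC}^{-2}.
\end{equation}
By Lemma \ref{L:lambda}, the multiplier is a character of $C_{I,\bC}^{-2}$ that is trivial on the stabilizer $\exp(F^0\fc_I^{-2})$ of each $F$. So the $\vartheta$ are the sections of a holomorphic line bundle on $\sM_I^1$. It is equivariant for $\Gamma_I/(\Gamma_I\cap C_I^{-2})$, and thus defines an orbifold line bundle $a\Lambda_M$ on $\Gamma_I\bs\sM_I^1$. By Proposition \ref{P:height},
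\begin{equation}\label{E:metric}
 \|\vartheta\|\ =\ |\vartheta|\,e^{2\pi ah_N}
\end{equation}
is an invariant metric. Its Chern form is $c_1(\Lambda_M)=-2\bi\,\partial\bar\partial h_N$.

\begin{remark}
In \cite[\S4.2]{GGR} a factor of automorphy is built from a function $\exp2\pi\bi\sQ(M,x)$ on $\sM_I$. This function is holomorphic on the fibres of $\sM_I\to\sD_I$. With $aM$ in place of $M$, its reciprocal satisfies \eqref{E:theta}. So our bundle agrees with theirs on the fibres over $\Gamma_I\bs\sD_I$.
\end{remark}

\subsection{Curvature in horizontal directions}

By \S\ref{S:facts}\ref{i:delta}, the class
\[
 \beta(F)\ =\ Y_F\bmod W_{-2}\fg
\]
is real. It is the only real element of $F^0(W_0\fg/W_{-2}\fg)$ that induces the weight grading on $\Gr^WV$, because $F^0\Gr^W_{-1}\fg$ contains no nonzero real vector. So $\beta$ is $C_{I,\bR}$--equivariant and descends to $\sM_I^1$. A curve in $\Zw_I$ is \emph{flat} if $\beta$ is locally constant along it.

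\begin{proposition}\label{P:curv}
On horizontal tangent vectors, $c_1(\Lambda_M)$ is semipositive and has the same kernel as $\td\beta$.
\end{proposition}

\begin{proof}
By \S\ref{S:facts}\ref{i:delta} and \eqref{E:hX}, we may work at an $\bR$--split point $F$, where $h_N=0$. A horizontal vector is represented by
\[
 \xi_0+\xi_1+\xi_2,\qquad\xi_0\in\fc_I^{-1,1},\quad\xi_1\in\fc_I^{-1,0},\quad\xi_2\in\fc_{I,\bC}^{-2}.
\]
Set $\xi=\xi_0+\xi_1$. Since $\fc_I^{-2}$ is an ideal, $e^{z(\xi+\xi_2)}=e^{X(z)}e^{z\xi}$ with $X(z)\in\fc_{I,\bC}^{-2}$ holomorphic. By \eqref{E:hX}, the first factor adds a harmonic function to $h_N$. It does not change $\beta$. So we may discard $\xi_2$. As $\bar\xi\in F^0\fg$, the real element $\xi+\bar\xi$ gives the same tangent vector as $\xi$. Hence
\[
 \td\beta(\xi)\ =\ [\xi+\bar\xi,Y]\ =\ \xi_1+\bar\xi_1 .
\]

Next, $e^{\bar z\bar\xi}$ fixes $F$, and $e^{-z\xi-\bar z\bar\xi}$ is real. The Campbell--Hausdorff formula gives
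\[
 h_N(e^{z\xi}F)\ =\ h_N(e^{-z\xi-\bar z\bar\xi}e^{z\xi}e^{\bar z\bar\xi}F)\ =\ \tfrac12|z|^2\,\td h_N([\xi,\bar\xi])+O(|z|^3).
\]
The differential $\td h_N$ at $F$ vanishes on $\fc_{I,\bR}+F^0\fc_I$. This space contains $\fc_I^{0,0}$, $\fc_I^{0,-1}$ and $\fc_I^{-1,0}$. So only $[\xi_1,\bar\xi_1]$ contributes, and we may assume $\xi=\xi_1$.

Let $\kappa(z)=\log H(e^{\bi N}e^{z\xi_1}\omega)$. The curve $e^{\bi N}e^{z\xi_1}F$ is horizontal and lies in $\sD$ for small $z$. By \eqref{E:curv}, $\partial_z\partial_{\bar z}\kappa(0)<0$ when $\xi_1\ne0$. Acting by the real element $s^{Y/2}$ gives
\[
 H(e^{\bi sN}e^{z\xi_1}\omega)\ =\ s^d\exp\kappa(z/\sqrt s).
\]
Let $s\to\infty$ and compare with \eqref{E:h}. We find that $h_N(e^{z\xi_1}F)$ is the quadratic term of the Taylor series of $\kappa$. So $-\partial_z\partial_{\bar z}h_N>0$ when $\xi_1\neq0$.
\end{proof}

\section{Theta bundles versus normal bundles on a closed stratum}

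Let $S$ be a smooth variety, and $S^\circ\subset S$ the complement of a divisor. An extension to $S$ of a hermitian line bundle on $S^\circ$ is \emph{canonical} if local frames have norm bounded above and below near the general point of each component of $S-S^\circ$. The extension theorems of Riemann and Hartogs show that there is at most one.

\begin{theorem}\label{T:main}
Let $N\in\sK_I$ be rational. Let $S$ be a smooth connected projective variety, and let $f:S\to Z_I$ be a morphism with $S^\circ=f^{-1}(Z_I^*)\ne\emptyset$. For each component $E$ of $S-S^\circ$, set $N_E=\sum_{j\notin I}\ord_E(f^*Z_j)\,N_j$. Then $(\Theta_I\circ f)^*\Lambda_M$ has the canonical extension
\begin{equation}\label{E:main}
 \overline{(\Theta_I\circ f)^*\Lambda_M}\ =\ -\sum_{i\in I}\tr(MN_i)\,f^*[Z_i]\ -\ \sum_E\mu_N(N_E)\,[E].
\end{equation}
The metric extends to a singular metric on this bundle, with semipositive curvature current. In particular,
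\begin{equation}\label{E:closed}
 \overline{\Theta_I^*\Lambda_M}\ =\ -\sum_j\mu_N(N_j)\,[Z_j]|_{Z_I},
\end{equation}
where the sum is over all $Z_j$ that meet $Z_I$.
\end{theorem}

The theorem is proved in \S\S\ref{S:step1}--\ref{S:step3}. The map $\Theta_I$ extends holomorphically to $\Zw_I$ by \cite[\S3.2]{GGR}, and the metric on $\Lambda_M$ is smooth. So over $\Zw_I$ the canonical extension is the ordinary pullback. By \eqref{E:same},
\begin{equation}\label{E:onZw}
 \Theta_I^*\Lambda_M\ =\ -\sum_j\tr(MN_j)\,[Z_j]\qquad\hbox{on all of }\Zw_I .
\end{equation}
Restricting to a fibre of $\Phi_I$ gives \eqref{E:GGR}.

\begin{corollary}\label{C:psef}
\emph{(i)} The bundle $-\sum_{i\in I}\tr(MN_i)[Z_i]|_{Z_I}$ is pseudo-effective, and $\tr(MN_i)>0$ whenever $N_i\ne0$. It is big if $\td\beta$ is injective at some point of $Z_I^*$.

\emph{(ii)} If $N_i\ne0$, the conormal bundle of $Z_i$ is pseudo-effective.

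\emph{(iii)} Suppose that the $N_i$, $i\in I$, are linearly independent. Then each $[Z_i]|_{Z_I}$, $i\in I$, is a rational combination of extended theta bundles and components of $Z_I-Z_I^*$.
\end{corollary}

\begin{proof}
By Theorems \ref{T:main} and \ref{T:sign}, the bundle in (i) is the sum of the pseudo-effective bundle \eqref{E:closed} and an effective divisor. Lemma \ref{L:cone} gives the sign of the coefficients. If $\td\beta$ is somewhere injective, then the curvature current is smooth and strictly positive on an open set. The bundle is then big by \cite[Theorem 1.2]{Bo}. Part (ii) is the case $I=\{i\}$. For (iii), the Hessian of $\log P_I$ is nondegenerate, so the $\lambda_N$ with $N$ rational span the dual of $\bR\s_I$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}. Step 1: the open stratum}\label{S:step1}

Set $q_i=\lambda_N(N_i)=\tr(MN_i)$. Let $\vartheta$ be a local section of $a\Lambda_M$. By \eqref{E:change} and \eqref{E:theta}, the substitution $t_i\mapsto u_it_i$ multiplies $\vartheta(F_I)$ by $\prod u_i^{-aq_i}$. So
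\[
 \vartheta\ \longmapsto\ \vartheta(F_I)\prod_{i\in I}(\td t_i)^{aq_i}
\]
does not depend on the coordinates. It is compatible with the action of $\Gamma_I$. It therefore defines an isomorphism of $\Theta_I^*\Lambda_M$ with $-\sum_{i\in I} q_i[Z_i]$ over $Z_I^*$. The section $\mathbf e=\prod(\td t_i)^{q_i}$ frames the latter bundle on the whole coordinate chart of $Z_I$. By \eqref{E:metric},
\begin{equation}\label{E:norm}
 \log\|\mathbf e\|\ =\ 2\pi\,h_N(F_I).
\end{equation}

\subsection{Proof of Theorem \ref{T:main}. Step 2: growth of the height}

Take coordinates $(u,v)$ at a general point of $E=\{u=0\}$. Let $Z_J^*$ be the stratum containing its image. Write $F_I\circ f=\exp(\ell(u)N_E)\chi(u,v)$ as in \eqref{E:local}. Let $\omega(u,v)$ be a holomorphic Griffiths vector of $\chi$. Expand
\[
 H\big(e^{\bi(sN+yN_E)}\omega(u,v)\big)\ =\ \sum_kb_k(y;u,v)\,s^k .
\]
Each $b_k$ is a polynomial in $y$ whose coefficients are real analytic in $(u,v)$. The operator $N_E$ is real and centralizes $\s_I$. So Proposition \ref{P:height}, applied to $I$, gives
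\[
 h_N(F_I\circ f)\ =\ b_{d-1}/b_d\qquad\hbox{at}\qquad y=-\tfrac1{2\pi}\log|u| .
\]

For this value of $y$, setting $u=0$ in the coefficients changes $b_k$ by an amount that is exponentially small in $y$. Since $\chi(0,v)\in\sM_J$, we may also apply Proposition \ref{P:height} to $J$. It shows that at $u=0$ our polynomial has total degree $d_J$ in $(s,y)$, and that its top part is a positive multiple of $P_J(sN+yN_E)$. With $m=d_J-d$, Definition \ref{D:mu} writes this top part as
\[
 c(v)\,\big(s^dy^m+\mu_N(N_E)\,s^{d-1}y^{m+1}+\cdots\big),\qquad c(v)>0 .
\]
Hence, locally uniformly in $v$,
\[
 b_d=c(v)\,y^m+O(y^{m-1}),\qquad b_{d-1}=c(v)\,\mu_N(N_E)\,y^{m+1}+O(y^m).
\]
Therefore $h_N(F_I\circ f)=\mu_N(N_E)\,y+O(1)$.

\subsection{Proof of Theorem \ref{T:main}. Step 3: extending the metric}\label{S:step3}

By \eqref{E:norm} and Step 2, we have $\log\|f^*\mathbf e\|=-\mu_N(N_E)\log|u|+O(1)$. So the norm of $u^{\mu_N(N_E)}f^*\mathbf e$ is bounded above and below. This proves \eqref{E:main}. For $f$ the identity, \eqref{E:same} turns it into \eqref{E:closed}.

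By Proposition \ref{P:curv}, the local weights of the metric are plurisubharmonic on $S^\circ$. They are locally bounded outside an analytic subset of $S$ of codimension at least two. Plurisubharmonic functions extend across a divisor near which they are bounded above, and across any analytic set of codimension two. So the weights extend plurisubharmonically to $S$. \qed

\section{The relationship between ampleness and flat curves}\label{S:ample}

\begin{theorem}\label{T:ample}
Let $N\in\sK_I$ be rational, and let $A\subset\Zw_I$ be a projective subvariety. Then $L=-\sum_j\tr(MN_j)[Z_j]|_A$ is nef, and the following are equivalent.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=25pt]
\item $L$ is ample.
\item $L$ has positive degree on every curve in $A$.
\item $A$ contains no flat curve.
\end{enumerate}
\end{theorem}

Condition (iii) does not involve $M$. When $A$ lies in a fibre of $\Phi_I$, it says that $\Theta_I|_A$ is finite. Nefness and the equivalence of (ii) and (iii) follow from \eqref{E:onZw} and Proposition \ref{P:curv}. Clearly (i) implies (ii). The rest of this section shows that (iii) implies (i).

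\subsection{Level sets of $\beta$}

Let $\bE\subset W_0\fg/W_{-2}\fg$ be the preimage of the line in $\Gr^W_0\fg$ spanned by the weight grading. Set $\bH=\Gr^W_{-1}\fg$. The group $C_I^{-2}$ acts trivially on $\bE$. So $\Theta_I$ makes
\[
 0\to\bH\to\bE\to\bQ\to0
\]
a graded-polarizable variation of mixed Hodge structure over $\Zw_I$, whose monodromy preserves a lattice. The vector $\beta$ is the unique real lift of $1$ in $F^0\bE$. Thus the level set $\{\beta=v\}=\{v\in F^0\bE\}$ is complex analytic.

Let $S$ be a smooth connected projective variety mapping to $\Zw_I$, with universal cover $\tilde S$. Let $G_S$ be the Zariski closure of the monodromy of $\bE$ over $S$. The local system $\bH$ is semisimple \cite{De}. So the unipotent radical of $G_S$ is the group of translations by a rational subspace $\bH'\subset\bH$. By \cite{An}, $\bH'$ is a subvariation, of rank $2g$ say, and the period map of $\bE$ sends $\tilde S$ into a single orbit $\check\sD_S$ of $G_S^\circ(\bC)$.

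We use the Ax--Schanuel theorem \cite{Chiu,GK} in the following form. \emph{Let $U$ be an irreducible component of the preimage in $\tilde S$ of an algebraic subset of $\check\sD_S$ of codimension at least $r$. If the image of $U$ in $S$ is Zariski dense, then $U$ has codimension at least $r$.}

\begin{lemma}\label{L:betti}
\emph{(i)} The image $\beta(\tilde S)$ lies in one coset of $\bH'_\bR$. A dense set of points of this coset have closed, discrete monodromy orbits.

\emph{(ii)} An irreducible component of a level set of $\beta$ whose image in $S$ is Zariski dense has codimension at least $g$.
\end{lemma}

\begin{proof}
(i) The monodromy of $\bE/\bH'$ is reductive. So there is a rational lift $e\in\bE$ of $1$ that is invariant modulo $\bH'$. By the theorem of the fixed part \cite{SZ}, the invariants of $\bE/\bH'$ form a constant mixed Hodge substructure. This substructure has weights $0$ and $-1$ and maps onto $\bQ$, so it contains a real lift of $1$ in $F^0$. By uniqueness, that lift is $\beta$ modulo $\bH'$.

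Choose a complementary local system $\bH''$ to $\bH'$ in $\bH$. Then $\beta$ takes values in $v''+e+\bH'_\bR$ for some invariant $v''\in\bH''_\bR$. The orbit of any point of $v''+e+\bH'_\bQ$ lies in a translate of a lattice.

(ii) The orbits of $\bH'_\bC$ in $\check\sD_S$ have dimension $\dim\bH'_\bC/F^0=g$. Suppose that $v\in F^0\bE$, and that $v$ also lies in the translate of $F^0\bE$ by $x\in\bH'_\bC$. Then $x\in F^0\bH'$, so $x$ fixes $F$. Thus the algebraic set $\{v\in F^0\bE\}\subset\check\sD_S$ meets each orbit at most once. It therefore has codimension at least $g$, and the Ax--Schanuel theorem applies.
\end{proof}

\subsection{Completing the proof of Theorem \ref{T:ample}}

Call an irreducible subvariety $A'\subset A$ of positive dimension \emph{degenerate} if $\td\beta$ is injective at no smooth point of $A'$. By Proposition \ref{P:curv}, this means $L^{\dim A'}\cdot A'=0$. Suppose that $L$ is not ample. By the Nakai--Moishezon criterion, a degenerate $A'$ exists. Choose one of least dimension.

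Near a smooth point of $A'$ where $\td\beta$ has maximal rank, the level set is a connected complex submanifold $U$ with $\dim U>0$. Let $S$ be a resolution of the Zariski closure $A''$ of $U$. Lemma \ref{L:betti}(ii) gives
\begin{equation}\label{E:dim}
 \dim S-g\ \ge\ \dim U\ >\ 0 .
\end{equation}
By Lemma \ref{L:betti}(i), the real rank of $\td\beta$ on $S$ is at most $2g<2\dim S$. So $A''$ is degenerate, and $A''=A'$ by minimality. Along $U$ the rank of $\td\beta$ is $2(\dim S-\dim U)$, which is at least $2g$ by \eqref{E:dim}. Hence $\beta$ is a submersion to the coset near a general point of $U$, with fibres of positive dimension.

Choose a nearby value of $\beta$ whose orbit is closed and discrete. The preimage of this orbit descends to a closed analytic subset of $S$, which is algebraic by Chow's theorem. It has positive dimension at a point where $S\to A'$ is an isomorphism. So its image contains a flat curve. \qed

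\section{The relationship between the normal bundles and $\Psi_I$}

Let $C$ be a smooth connected projective curve, and let $f:C\to Z_I$ be a morphism with $C^\circ=f^{-1}(Z_I^*)\ne\emptyset$. For $p\in C$ set $N_p=\sum_{j\notin I}\ord_p(f^*Z_j)N_j$. Fix any set $\Sigma\subset C-C^\circ$ of points with $N_p\in\bR\s_I$. The case $\Sigma=\emptyset$ is the one stated in the Introduction. Define
\[
 N_C\ =\ -\sum_{i\in I}\deg f^*[Z_i]\cdot N_i\ -\ \sum_{p\in\Sigma}N_p .
\]
Let $T\to C^\circ$ be the bundle of tuples $v=(v_i)_{i\in I}$ of nonzero vectors $v_i\in f^*[Z_i]$. The local system near $Z_I^*$ induces a representation $\varrho:\pi_1(T)\to\Gamma_I$. By \eqref{E:change}, the limit filtration is a $\varrho$--equivariant horizontal map $F_T:\tilde T\to\sM_I$ that lifts $\Psi_I\circ f$. It satisfies
\begin{equation}\label{E:FT}
 F_T\big((a_iv_i)_i\big)\ =\ \exp\Big(\sum\ell(a_i)N_i\Big)F_T(v).
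\end{equation}
Let $\fu$ be the Lie algebra of the unipotent radical of the Zariski closure of $\varrho(\pi_1(T))$. It contains $\bC\s_I$.

\begin{theorem}\label{T:curve}
\emph{(i)} We have $N_C\in\overline{\sK_I}$.

\emph{(ii)} Let $N\in\sK_I$ be rational. Then $N_C=0$ if and only if $\beta$ is locally constant on $C^\circ$ and $d(N+N_p)=d(N)+d(N_p)$ for all $p\notin\Sigma$.

\emph{(iii)} We have $\fu\subset\bC\s_I+W(N_C)_{-1}\,\fg_\bC$. In particular, $\fu=\bC\s_I$ if $N_C=0$.
\end{theorem}

\subsection{Proof of Theorem \ref{T:curve}. Step 1: degrees}

Let $p\in\Sigma$ and $f(p)\in Z_J^*$. For large $s$, the operator $sN+N_p$ lies in both $\sK_I$ and $\sK_J$. So $W^J=W^I$. It follows that $\sK_I\subset\sK_J$ and $\mu_N(N_p)=\lambda_N(N_p)$.

The local weights of the canonical extension over $C$ are bounded and subharmonic. So its curvature has no point masses. Taking degrees in \eqref{E:main}, we obtain
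\begin{equation}\label{E:degree}
 \lambda_N(N_C)\ =\ \int_{C^\circ}(\Theta_I\circ f)^*c_1(\Lambda_M)\ +\ \sum_{p\notin\Sigma}\mu_N(N_p)
\end{equation}
for every rational $N\in\sK_I$. Each term on the right is nonnegative, by Proposition \ref{P:curv} and Theorem \ref{T:sign}. Rational points are dense in $\sK_I$, so Lemma \ref{L:cone} gives (i). The same lemma shows that $N_C=0$ exactly when $\lambda_N(N_C)=0$. Part (ii) now follows from the cases of equality in Proposition \ref{P:curv} and Theorem \ref{T:sign}.

\subsection{Proof of Theorem \ref{T:curve}. Step 2: twisting the limit filtration}

Fix a volume form $\nu$ of mass one on $C$. Give each of the bundles $f^*[Z_i]$ and $\mathcal{O}_C(p)$, $p\in\Sigma$, a metric whose Chern form is its degree times $\nu$. Let $s_p$ be the canonical section of $\mathcal{O}_C(p)$. Consider the function
\[
 \phi(v)\ =\ \sum_{i\in I}\log\|v_i\|\,N_i+\sum_{p\in\Sigma}\log\|s_p\|\,N_p\ \in\ \bR\s_I
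\]
on $T$. It satisfies $\frac{\bi}{\pi}\partial\bar\partial\phi=N_C\,\nu$. So its projection to a complement of $\bR N_C$ is pluriharmonic. Write this projection as $2\pi\tIm X$, with $X:\tilde T\to\bC\s_I$ holomorphic. The periods of $X$ form a homomorphism $\xi:\pi_1(T)\to\bR\s_I$.

The map $F=e^XF_T$ is horizontal, and it is equivariant for the real representation $\varrho'=e^{\xi}\varrho$. By \eqref{E:FT}, $F$ is constant modulo $\exp(\bC N_C)$ on the fibres of $T\to C^\circ$. Likewise, $\varrho'$ sends loops in these fibres into $\exp(\bR N_C)$. Now $\exp(\bC N_C)$ acts trivially on
\[
 V'\ =\ \Gr^{W(N_C)}V_\bR ,
\]
and $\varrho'$ commutes with $N_C$. So $\varrho'$ and $F$ induce on $V'$ a local system over $C^\circ$ with a horizontal filtration.

\subsection{Proof of Theorem \ref{T:curve}. Step 3: purity}

Let $u$ be a coordinate centered at any point $p\in C$, and let $f(p)\in Z_J^*$. Put $N_p'=0$ if $p\in\Sigma$, and $N_p'=N_p$ otherwise. Use the frames $v_i=\partial/\partial t_i$. Modulo $\bC N_C$, the function $X$ is then $\ell(u)(N_p'-N_p)$ plus a function holomorphic at $p$. By \eqref{E:local}, $F$ agrees modulo $\exp(\bC N_C)$ with a horizontal map
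\[
 \exp(\ell(u)N_p')\,\chi(u),\qquad\chi(0)\in\sM_J .
\]

Fix $N\in\s_I$. By part (i), the positive combinations of $N$ and $N_C$ lie in $\sK_I$. By Lemma \ref{L:face} and Step 1, the positive combinations of $N$, $N_C$ and $N_p'$ lie in $\sK_J$. So $(N,N_C,N_p';\chi(0))$ is a nilpotent orbit. Theorem \ref{T:CK} gives
\[
 \exp\big(\bi sN+\bi s'N_C+\ell(u)N_p'\big)\,\chi(u)\ \in\ \sD
\]
for all large $s$ and $s'$, and all $u$ in a fixed punctured disc. Hence $N_C$ polarizes $e^{\bi sN}F$ on this punctured disc.

Finitely many such discs cover $C$. Choose $s$ large enough for all of them. Away from their centers, $e^{\bi sN}F$ induces a real variation of pure Hodge structure on each graded piece of $V'$. It is polarized by means of $Q$ and the Lefschetz decomposition for $N_C$, both of which $\varrho'$ preserves. A polarized variation on a quasi-projective curve has semisimple monodromy \cite[\S1]{De}. So the Zariski closure $R$ of the image of $\varrho'$ in $\mathrm{GL}(V'_\bC)$ is reductive.

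The Zariski closure of the image of $\varrho$ acts on $V'_\bC$ through $R\cdot\exp(\bC\s_I)$, and it maps onto this group. The second factor is central and unipotent, so it is the unipotent radical. Thus $\fu$ acts on $V'_\bC$ through $\bC\s_I$. The elements of $\fg_\bC$ that preserve $W(N_C)$ and act as zero on $V'_\bC$ form $W(N_C)_{-1}\fg_\bC$. This proves (iii). \qed

\begin{remark}\label{R:rigid}
Suppose that $\Theta_I\circ f$ is constant and that every $N_p$ lies in $\bR\s_I$. Take $\Sigma=C-C^\circ$. Then $N_C=0$, and for large $s$ the filtration $e^{\bi sN}F$ is a polarized variation on the complete curve $C$. Its Griffiths line is that of $\Gr^W$, which has degree zero. By \eqref{E:curv}, $F$ is constant, and so is $\Psi_I\circ f$. Applied to the curves in a $\Theta_I$--fibre, this recovers \cite[Corollary 6.11]{GGR}.
\end{remark}

\section{Sharpness}\label{S:examples}

\subsection{The whole cone occurs}

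The modular curve $Y(3)$ is an open subset of $\bP^1$; place a cusp at $0$. On $Y(3)^m$ take the direct sum of the $m$ tautological variations of weight one. Use the monodromy logarithms at the origin as a basis to identify their span with $\bR^m$.

Choose any vectors $n_i=(n_{ik})\in\bZ_{>0}^m$, $i\in I$. Choose integers $a_i$ such that $b=\sum a_in_i$ has nonnegative entries. Let $t_i$ be the tautological fibre coordinates on the total space of $\bigoplus\mathcal{O}_{\bP^1}(-a_i)$, and let $x$ be a nonzero section of $\mathcal{O}_{\bP^1}(1)$. The products $x^{b_k}\prod_it_i^{n_{ik}}$ are regular functions, and they define a map to $\bC^m$.

Let $B$ be the preimage of $Y(3)^m$. Its complement has simple normal crossings near the zero section $C$. So we can compactify $B$ without changing a neighborhood of $C$. We then have $N_i=n_i$, $\sK_I=\bR\s_I\cap\bR^m_{>0}$ and $Z_i\cdot C=-a_i$. With $\Sigma=\emptyset$, this gives $N_C=b$. For these cones, therefore, every point of $\overline{\sK_I}\cap\sum\bZ N_i$ occurs, however thin $\s_I$ may be.

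\subsection{The extension need not commute with pullback, or be nef}

Take the Igusa compactification of the moduli space of principally polarized abelian surfaces with level three structure. At a deepest point, three boundary components $Z_0,Z_1,Z_2$ meet. Up to a common factor, their monodromy logarithms are the quadratic forms $x_1^2$, $x_2^2$ and $(x_1-x_2)^2$. So the Lefschetz determinant of $\sum y_jN_j$ is proportional to $y_0y_1+y_0y_2+y_1y_2$. For $I=\{0\}$ and $N=N_0$ we find
\[
 \mu_N(y_1N_1+y_2N_2)\ =\ \frac{y_1y_2}{y_1+y_2}.
\]
This is the singularity of the Jacobi line bundle found in \cite{BKK}. Since $\mu_N(N_1)=\mu_N(N_2)=0$ and $\mu_N(N_1+N_2)=\frac12$, formula \eqref{E:main} is not in general the pullback of \eqref{E:closed}.

Now multiply by $\bP^1$, and add the boundary component $Z_3$ over $\infty$, with $N_3=0$. Blow up $Z_1\cap Z_3$, with exceptional divisor $Z_4$. Then blow up the intersection of the strict transforms of $Z_1$ and $Z_2$, with exceptional divisor $Z_5$. We have $N_4=N_1$ and $N_5=N_1+N_2$.

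Let $C\simeq\bP^1$ be the component of $Z_0\cap Z_2\cap Z_4$ over the chosen point. It crosses $Z_3$ and $Z_5$ once each, and it meets no further component. The divisor $Z_0$ is its own total transform and $C$ is contracted, so $Z_0\cdot C=0$. The coefficients of $Z_2$, $Z_3$ and $Z_4$ in \eqref{E:closed} vanish. Hence
\[
 \overline{\Theta_{\{0\}}^*\Lambda_M}\cdot C\ =\ -\tfrac12 .
\]
So the canonical extension is not nef on $Z_0$.

\begin{remark}
Nefness is restored if all birational models are considered at once. The $\mu_N(N_E)$ are the generic Lelong numbers of the semipositive singular metric on $-\sum_{i\in I}\tr(MN_i)[Z_i]|_{Z_I}$. So, as $f$ runs over the smooth modifications of $Z_I$, the bundles \eqref{E:main} form the b-divisor of this metric. By \cite[\S1.2]{BBHJ}, the b-divisor of a semipositive metric that is smooth on a Zariski open set is nef.
\end{remark}

\end{document}
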